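\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Cw}{\sC_{-w}}
\newcommand{\Fw}{\mathcal{F}_{-w}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\SSS}{\mathbb{S}}
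\newcommand{\extn}[1]{\langle #1 \rangle}
\newcommand{\bij}{\stackrel{1-1}{\longleftrightarrow}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\cocone}{\mathsf{cocone}}

\title[Rotating filtrations and simple-minded systems]
{Rotating filtrations and simple-minded systems in negative cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a finite acyclic quiver and let $w \geq 1$. A theorem of Coelho
Sim\~oes, Pauksztello and Ploog identifies the $w$-simple-minded systems of the
negative cluster category $\Cw(\kk Q)$ with the simple-minded collections of
$\Db(\kk Q)$ that lie in a fundamental domain. We give a short, self-contained
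proof which needs neither silting theory nor functorial finiteness of hearts.
Its main ingredient is that, when a single finite sequence of objects filters a
whole triangulated category, Serre duality moves the last term of the sequence
to the front.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

Simple-minded collections \cite{KY} and simple-minded systems \cite{KL,Dugas}
axiomatise the behaviour of simple modules in derived categories and in stable
module categories, respectively. The $w$-simple-minded systems of
\cite{CS17,CSP20} are a higher version of the latter, suited to
$(-w)$-Calabi-Yau categories. Basic examples of such categories are the negative
cluster categories $\Cw = \Db(\kk Q)/\Sigma^w\SSS$, where $Q$ is an acyclic
quiver and $\SSS$ is the Serre functor. They are the subject of continuing work;
see \cite{Fushimi} for a recent recognition theorem.

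The $w$-simple-minded systems of $\Cw$ can be described inside a fundamental
domain $\Fw \subseteq \Db(\kk Q)$. Iyama and Jin did this for Dynkin quivers
\cite[Theorem 1.2]{IJ}. The general case is the main theorem of Coelho Sim\~oes,
Pauksztello and Ploog \cite[Theorem 4.1]{CSPP}, and the purpose of this article
is to give a simpler proof of it.

\begin{introtheorem}[Theorem~\ref{thm:main}] \label{intro:main}
For every finite acyclic quiver $Q$ and every $w \geq 1$, the projection
$\pi \colon \Db(\kk Q) \to \Cw$ induces a bijection
\[
\left\{ \parbox{5.6cm}{\centering simple-minded collections of $\Db(\kk Q)$
lying in $\Fw$} \right\}
\bij
\left\{ \parbox{4.2cm}{\centering $w$-simple-minded systems of $\Cw$} \right\}.
\]
\end{introtheorem}

The orthogonality conditions on the two sides match by a Hom computation from
\cite{IJ}, so the content of the theorem is that the generation conditions match
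too. The proof in \cite{CSPP}, the only one we know of for general $Q$, treats
generation through approximation theory. A $w$-simple-minded system is a
Riedtmann configuration with functorially finite extension closure
\cite[Proposition 2.13]{CSP20}. The Riedtmann property is taken from \cite{IJ}.
Functorial finiteness is deduced from the Koenig--Yang correspondences \cite{KY}
and a theorem on adjacent co-t-structures, and is then transported along $\pi$.
The converse transports it back and uses a t-structure constructed by Jin
\cite{Jin}.

We work with the filtrations themselves. For objects $t_1,\ldots,t_r$ of a
triangulated category, let $[t_1,\ldots,t_r]$ consist of the direct summands of
objects of $\add t_1 * \cdots * \add t_r$. The following observation, whose proof
takes one paragraph, replaces the theory of functorially finite hearts.

\begin{introtheorem}[Theorem~\ref{thm:rotation}] \label{intro:rotation}
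Let $\sT$ be a Hom-finite triangulated category with Serre functor $\SSS$. If
$\sT = [t_1,\ldots,t_r,\SSS t]$, then $\sT = [t,t_1,\ldots,t_r]$.
\end{introtheorem}

Given a simple-minded collection $\sS \subseteq \Fw$, it is easy to write
$\Cw = [t_1,\ldots,t_r]$ with each $t_i$ of the form $\Sigma^{-j}s$, where
$s \in \sS$ and $0 \leq j \leq 2w$. Since $\Sigma^{-w}$ is the Serre functor of
$\Cw$, Theorem~\ref{intro:rotation} lowers the exponents $j$ until they are all
less than $w$, which is what a $w$-simple-minded system requires. For the
converse we lift, up to summands, a filtration of one object, the injective
cogenerator, and delete the factors coming from other translates of $\Fw$.

Several ingredients have precedents. Theorem~\ref{intro:rotation} is an analogue,
without orthogonality hypotheses, of the action of the Serre functor on
semiorthogonal decompositions \cite{BK}. Its proof and that of
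Lemma~\ref{lem:lift} use the technique behind the ghost lemma and its converse
\cite{Christensen,OS}; ghosts and Serre functors are also combined in \cite{BFK}.
Filtering all objects in a bounded number of steps is the idea of strong
generation \cite{BvdB}. Lemmas~\ref{lem:sort} and~\ref{lem:summands} are
versions of results in \cite{Dugas,CSP20}, and reordering the translates of
$\sS$ under $\Sigma^w\SSS$ is a step of \cite[\S 4]{CSPP}. We prove all of these
in the form needed. The only results we quote are the basic properties of
$\Db(\kk Q)$ and $\Cw$ listed in Section~\ref{sec:hereditary}.

Section~\ref{sec:prelim} contains the definitions and the Hom computation.
Theorem~\ref{intro:rotation} is proved in Section~\ref{sec:words} and is turned
into a criterion for $w$-simple-minded systems in Section~\ref{sec:orthogonal}.
Section~\ref{sec:bijection} proves Theorem~\ref{intro:main}.

\subsection*{Conventions}
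The field $\kk$ is algebraically closed and $(-)^\vee = \Hom_\kk(-,\kk)$.
Triangulated categories are $\kk$-linear, Hom-finite and Krull-Schmidt, with
shift functor $\Sigma$. Subcategories are full and closed under isomorphisms. A
collection is a set of isomorphism classes of objects, not assumed finite.

\section{Preliminaries} \label{sec:prelim}

Let $\sT$ be a triangulated category. For classes of objects $\sU$ and $\sV$,
the class $\sU * \sV$ consists of the objects $e$ occurring in a triangle
$a \to e \to b \to \Sigma a$ with $a \in \sU$ and $b \in \sV$. We write
$\extn{\sU}$ for the smallest extension-closed subcategory containing $\sU$ and
$0$, and put $\cocone(f) = \Sigma^{-1}\cone(f)$. By the octahedral axiom, $*$ is
associative, and composable morphisms satisfy
\begin{equation} \label{eq:oct}
\cone(hg) \in \cone(g) * \cone(h), \qquad
\cocone(hg) \in \cocone(g) * \cocone(h).
\end{equation}
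A \emph{Serre functor} is an autoequivalence $\SSS$ with natural isomorphisms
$\Hom(y,\SSS x) \simeq \Hom(x,y)^\vee$. If $\Sigma^{-w}$ is a Serre functor, then
$\sT$ is called \emph{$(-w)$-Calabi-Yau}.

\begin{definition}
Let $1 \leq w \leq \infty$. A collection $\sS$ in $\sT$ is \emph{$w$-orthogonal}
if $\dim\Hom(s,s') = \delta_{ss'}$ and $\Hom(\Sigma^j s,s') = 0$ for all
$s,s' \in \sS$ and $1 \leq j < w$. It is
\begin{enumerate}[label=(\roman*)]
\item a \emph{simple-minded collection} if it is $\infty$-orthogonal and
$\thick\sS = \sT$;
\item a \emph{$w$-simple-minded system}, for $w < \infty$, if it is
$w$-orthogonal and
\[
\sT = \extn{\sS} * \Sigma^{-1}\extn{\sS} * \cdots * \Sigma^{1-w}\extn{\sS}.
\]
\end{enumerate}
\end{definition}

\subsection{Negative cluster categories} \label{sec:hereditary}
Fix a finite acyclic quiver $Q$ and an integer $w \geq 1$. Put $A = \kk Q$ and
let $\sD = \Db(A)$ be the bounded derived category of finite-dimensional
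$A$-modules. Let $\sD^{[a,b]}$ denote the complexes with cohomology in degrees
$a,\ldots,b$, and let $(\sX,\sY) = (\sD^{\leq 0},\sD^{\geq 1})$ be the standard
t-structure. As $A$ is hereditary, every object of $\sD$ is a direct sum of
shifted modules, and the Serre functor $\SSS = -\otimes^{\mathbf L}_A A^\vee$
satisfies $\SSS\sX \subseteq \sX$ and $\SSS\sY \subseteq \Sigma\sY$; see
\cite{Happel}. For $F = \Sigma^w\SSS$ this gives
\begin{equation} \label{eq:F}
F\sX \subseteq \Sigma^w\sX \subseteq \sX, \qquad
F^{-1}\sY \subseteq \Sigma^{-w}\sY \subseteq \sY, \qquad
\Fw := \sX \cap F\sY \subseteq \sD^{[-w,0]},
\end{equation}
where the second chain follows from the first by taking right perpendicular
categories.

The \emph{negative cluster category} $\Cw = \sD/F$ has the objects of $\sD$, and
\[
\Hom_{\Cw}(\pi x,\pi y) = \bigoplus_{n \in \bZ}\Hom_\sD(F^n x,y),
\]
where $\pi \colon \sD \to \Cw$ is the projection. The functor $\pi$ is faithful,
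being the inclusion of the summand $n=0$. By Keller's theorem \cite{Keller},
$\Cw$ is triangulated and $\pi$ is a triangle functor. The category $\Cw$ is
Hom-finite and Krull-Schmidt, and $\SSS$ induces its Serre functor
\cite[\S 1]{BMRRT}, \cite{Keller}. It is therefore $(-w)$-Calabi-Yau.

\subsection{Morphisms in the fundamental domain}
The next lemma is essentially contained in \cite{IJ}; see in particular
\cite[Lemma 3.4]{IJ}.

\begin{lemma} \label{lem:domain}
\begin{enumerate}[label=(\arabic*)]
\item The functor $\pi$ induces a bijection between the isomorphism classes of
objects of $\Fw$ and those of $\Cw$.
\item A collection $\sS \subseteq \Fw$ is $\infty$-orthogonal in $\sD$ if and
only if $\pi\sS$ is $w$-orthogonal in $\Cw$.
\item In that case, $\Hom_\sD(\Sigma^j F^n s,s') = 0$ for all $s,s' \in \sS$,
$n<0$ and $j<w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y \in \Fw$ put $E^n_j(x,y) = \Hom_\sD(\Sigma^jF^nx,y)$. Serre duality gives
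\begin{equation} \label{eq:dual}
E^n_j(x,y) \simeq E^{-n-1}_{w-j}(y,x)^\vee.
\end{equation}
If $n \geq 1$ and $j \geq 0$, then $E^n_j(x,y) = 0$, because
$\Sigma^jF^nx \in F\sX$ and $y \in F\sY$. By \eqref{eq:dual}, also
$E^n_j(x,y) = 0$ if $n \leq -2$ and $j \leq w$. Hence, for $0 \leq j \leq w$,
\begin{equation} \label{eq:hom}
\Hom_{\Cw}(\Sigma^j\pi x,\pi y) \simeq
\Hom_\sD(\Sigma^jx,y) \oplus \Hom_\sD(\Sigma^{w-j}y,x)^\vee.
\end{equation}

(1) Let $d \in \sD$ be indecomposable. Each $F^nd$ lies in $\sX$ or in $\sY$,
and by \eqref{eq:F} there is a least $n$ with $F^nd \in \sX$. Then
$F^nd \in \Fw$, and $\pi F^nd \simeq \pi d$. This proves surjectivity. Morphisms
in $\Cw$ between objects of $\Fw$ have no components with $n>0$, so taking the
component $n=0$ respects composition. Thus $\pi x \simeq \pi y$ implies
$x \simeq y$ for $x,y \in \Fw$.

(2) Apply \eqref{eq:hom} for $0 \leq j < w$, noting that a nonzero object of
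$\sD$ has a nonzero endomorphism. It shows that $\pi\sS$ is $w$-orthogonal if and
only if $\sS$ is $(w+1)$-orthogonal. For $j>w$ the spaces
$\Hom_\sD(\Sigma^js,s')$ vanish automatically, as $\sS \subseteq \sD^{[-w,0]}$.

(3) The case $n \leq -2$ was shown above. For $n=-1$, use \eqref{eq:dual} and
$\infty$-orthogonality.
\end{proof}

\section{Rotating filtrations} \label{sec:words}

In this section and the next, $\sT$ is a triangulated category.

\begin{definition}
A \emph{word} is a finite sequence $u = (t_1,\ldots,t_r)$ of objects of $\sT$,
called its \emph{letters}. We write $[u] = [t_1,\ldots,t_r]$ for the subcategory
of direct summands of objects of $\add t_1 * \cdots * \add t_r$. For the empty
word, $[u] = 0$.
\end{definition}

Each $[u]$ is closed under finite direct sums and summands. Adding split
triangles shows that $[u] * [v] \subseteq [u,v]$, where $(u,v)$ is the
concatenation. Consequently, the objects that lie in $[u]$ for some word $u$ with
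letters in a class $\sU$ form the closure of $\sU$ under extensions and summands.

We shall modify words in three ways: by exchanging two adjacent letters, by
deleting a letter at either end, and by rotating. The first two are routine.

\begin{lemma} \label{lem:moves}
\begin{enumerate}[label=(\arabic*)]
\item \emph{(Exchange.)} Suppose that $\Hom(t',\Sigma t) = 0$, or that
$t' \simeq \Sigma t$ and $\End(t) = \kk$. Then
$[u,t,t',v] \subseteq [u,t',t,v]$ for all words $u$ and $v$.
\item \emph{(Deletion.)} Let $d$ be a summand of an object of $\sU * \sV$. If
$\Hom(\sU,d) = 0$, then $d$ is a summand of an object of $\sV$. If
$\Hom(d,\sV) = 0$, then $d$ is a summand of an object of $\sU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An object of $\add t * \add t'$ is the cocone of a morphism from an object of
$\add t'$ to an object of $\add\Sigma t$. This morphism is zero or is given by a
matrix over $\kk$, so it is the direct sum of an isomorphism and a zero morphism.
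Its cocone is thus the direct sum of an object of $\add t'$ and an object of
$\add t$, and lies in $\add t' * \add t$.

(2) Take a triangle $a \to e \to b \to \Sigma a$ with $a \in \sU$ and
$b \in \sV$, and a split epimorphism $e \to d$. If $\Hom(a,d) = 0$, the latter
factors through a morphism $b \to d$, which is again a split epimorphism. The
other statement is dual.
\end{proof}

For rotation it matters that one word accounts for all objects of $\sT$.

\begin{theorem}[Theorem~\ref{intro:rotation}] \label{thm:rotation}
Suppose $\sT$ has a Serre functor $\SSS$. If $\sT = [t_1,\ldots,t_r,\SSS t]$, then
$\sT = [t,t_1,\ldots,t_r]$.
\end{theorem}

\begin{proof}
Put $\sU = \add t_1 * \cdots * \add t_r$ and let $d \in \sT$. Complete the
evaluation morphism to a triangle
\[
\Hom(t,d) \otimes_\kk t \longrightarrow d \stackrel{g}{\longrightarrow} d'
\longrightarrow \Sigma(\Hom(t,d) \otimes_\kk t).
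\]
Then $\Hom(t,g) = 0$, so $\Hom(g,\SSS t) = 0$ by Serre duality. The hypothesis,
applied to $d'$, provides an object $c$ and a morphism
$h \colon d' \oplus c \to b$ with $b \in \add\SSS t$ and $\cocone(h) \in \sU$.
The composite
\[
d \oplus c \xrightarrow{\ g \oplus 1\ } d' \oplus c \xrightarrow{\ h\ } b
\]
vanishes on $d$, so $d$ is a summand of its cocone. By \eqref{eq:oct}, that
cocone lies in $\add t * \sU$.
\end{proof}

\section{Orthogonal collections} \label{sec:orthogonal}

Let $\sS$ be a collection in $\sT$. An \emph{$\sS$-word} is a word in which each
letter is given in the form $\Sigma^{-j}s$ with $s \in \sS$ and $j \in \bZ$. The
integer $j$ is part of the data and is called the \emph{degree} of the letter. An
$\sS$-word is \emph{sorted} if its degrees weakly increase from left to right.

We first record two known properties of orthogonal collections in this language;
compare \cite[Lemmas 2.7 and 2.8]{CSP20}. The second proof follows Dugas
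\cite[Lemmas 2.6 and 2.7]{Dugas}.

\begin{lemma} \label{lem:sort}
Let $\sS$ be $w$-orthogonal, $1 \leq w \leq \infty$. Suppose that in an
$\sS$-word $u$ a letter of degree $j$ is directly followed by one of degree $i$,
where $0 < j-i \leq w$. Exchanging them gives a word $u'$ with
$[u] \subseteq [u']$.
\end{lemma}

\begin{proof}
Let the letters be $t = \Sigma^{-j}s$ and $t' = \Sigma^{-i}s'$. The space
$\Hom(t',\Sigma t) \simeq \Hom(\Sigma^{j-i-1}s',s)$ is zero unless $j-i = 1$ and
$s = s'$, and in that case $t' \simeq \Sigma t$. Apply Lemma~\ref{lem:moves}(1).
\end{proof}

\begin{lemma} \label{lem:summands}
Let $\sS$ be $w$-orthogonal, $w < \infty$, and let $u$ be a sorted $\sS$-word
with degrees in $\{0,\ldots,w-1\}$. Then
$[u] \subseteq \extn{\sS} * \Sigma^{-1}\extn{\sS} * \cdots * \Sigma^{1-w}\extn{\sS}$.
\end{lemma}

\begin{proof}
Put $\sW_j = \Sigma^{-j}\extn{\sS} * \cdots * \Sigma^{1-w}\extn{\sS}$, so that
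$\sW_0 \supseteq \cdots \supseteq \sW_{w-1}$. For a letter $t$, the objects of
$\add t$ are direct sums of copies of $t$. It therefore suffices to prove the
following: if $(t_1,\ldots,t_r)$ is a sorted $\sS$-word with degrees in
$\{j,\ldots,w-1\}$, where $0 \leq j < w$, and
$e = d \oplus c \in t_1 * \cdots * t_r$, then $d \in \sW_j$.

We use induction on $r$, the case $r=0$ being trivial. We may assume that $t_1$
has degree $j$. If $\Hom(t_1,d) = 0$, we delete $t_1$ by
Lemma~\ref{lem:moves}(2) and are done. Otherwise choose
$0 \neq f \colon t_1 \to d$, and a tower $0 = e_0 \to e_1 \to \cdots \to e_r = e$
with $\cone(e_{i-1} \to e_i) = t_i$. Let $i \geq 1$ be minimal such that the
composite $t_1 \to d \to e$ factors through a morphism $t_1 \to e_i$. By
minimality the composite $t_1 \to e_i \to t_i$ is nonzero, and by
$w$-orthogonality it is invertible. Hence the cone of $t_1 \to e_i$ is $e_{i-1}$,
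and \eqref{eq:oct} gives
\[
\cone(f) \oplus c \simeq \cone(t_1 \to e)
\in t_1 * \cdots * t_{i-1} * t_{i+1} * \cdots * t_r.
\]
By induction $\cone(f) \in \sW_j$, and so $d \in t_1 * \sW_j \subseteq \sW_j$.
\end{proof}

In a Calabi-Yau category, rotation lets us start from a larger range of degrees.

\begin{proposition} \label{prop:criterion}
Let $\sT$ be $(-w)$-Calabi-Yau, $w \geq 1$, and let $\sS$ be a $w$-orthogonal
collection. If $\sT = [u]$ for a sorted $\sS$-word $u$ with degrees in
$\{0,\ldots,2w\}$, then $\sS$ is a $w$-simple-minded system.
\end{proposition}

\begin{proof}
Choose such a word $u$ with the least possible sum of degrees. Suppose its last
letter has degree $j \geq w$. Then $u = (v,\Sigma^{-w}t)$ for a letter $t$ of
degree $j-w \in \{0,\ldots,w\}$, and Theorem~\ref{thm:rotation} gives
$\sT = [t,v]$. The degree of $t$ exceeds that of any letter of $v$ by at most
$w$, so Lemma~\ref{lem:sort} allows us to move $t$ to the right until the word is
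sorted. The sum of the degrees has dropped by $w$, a contradiction. Thus all
degrees in $u$ are less than $w$, and Lemma~\ref{lem:summands} applies.
\end{proof}

\section{From simple-minded collections to simple-minded systems and back}
\label{sec:bijection}

We return to the notation of Section~\ref{sec:hereditary}.

\begin{theorem}[Theorem~\ref{intro:main}] \label{thm:main}
The assignment $\sS \mapsto \pi\sS$ is a bijection from the simple-minded
collections of $\sD = \Db(\kk Q)$ lying in $\Fw$ to the $w$-simple-minded systems
of $\Cw$.
\end{theorem}

By Lemma~\ref{lem:domain}(1), every collection in $\Cw$ is $\pi\sS$ for exactly
one collection $\sS \subseteq \Fw$. The theorem is therefore the conjunction of
Propositions~\ref{prop:forward} and~\ref{prop:backward} below.

\subsection{Projecting a simple-minded collection}

\begin{proposition} \label{prop:forward}
If $\sS \subseteq \Fw$ is a simple-minded collection in $\sD$, then $\pi\sS$ is a
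$w$-simple-minded system in $\Cw$.
\end{proposition}

\begin{proof}
Let $P = \bigoplus_{i=0}^w \Sigma^{-i}A$. Objects of $\sD$ are sums of shifted
modules, and modules have two-term projective resolutions, so
$\sD^{[0,w]} \subseteq [P,\Sigma P]$. Since $\thick\sS = \sD$, there are
$\sS$-words $v$ and $v'$ with $P \in [v]$ and $\Sigma P \in [v']$. Their
concatenation is a single $\sS$-word $u$ such that
\begin{equation} \label{eq:uniform}
\sD^{[0,w]} \subseteq [u].
\end{equation}
By Lemma~\ref{lem:sort} and $\infty$-orthogonality, we may take $u$ to be sorted.

By \eqref{eq:F}, a letter $t$ of degree $j$ lies in $\sD^{[j-w,j]}$. Hence
$\Hom_\sD(t,\sD^{[0,w]}) = 0$ if $j<0$, and $\Hom_\sD(\sD^{[0,w]},t) = 0$ if
$j>2w$. These letters form an initial and a final segment of $u$. By
Lemma~\ref{lem:moves}(2), deleting them preserves \eqref{eq:uniform}. So we may
assume that the degrees of $u$ lie in $\{0,\ldots,2w\}$.

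Finally, $\Sigma^{-w}\Fw \subseteq \sD^{[0,w]}$, so by Lemma~\ref{lem:domain}(1)
every object of $\Cw$ is isomorphic to the image of an object of $\sD^{[0,w]}$.
Applying the triangle functor $\pi$ to \eqref{eq:uniform} gives $\Cw = [\pi u]$.
The collection $\pi\sS$ is $w$-orthogonal by Lemma~\ref{lem:domain}(2), and
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\subsection{Lifting a simple-minded system}
The following lemma lifts filtrations up to summands. It does not require any
triangle of $\Cw$ to be the image of a triangle of $\sD$.

\begin{lemma} \label{lem:lift}
Let $\sR$ be a collection in $\sD$ and put
$\sE = \extn{F^nt \mid t \in \sR,\ n \in \bZ}$. If $d \in \sD$ satisfies
$\pi d \in \extn{\pi\sR}$, then $d$ is a summand of an object of $\sE$.
\end{lemma}

\begin{proof}
Call $c \in \Cw$ \emph{good} if, for every $x \in \sD$ and every
$f \colon c \to \pi x$, there is a morphism $g \colon x \to x'$ in $\sD$ with
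$\cocone(g) \in \sE$ and $\pi(g)f = 0$.

For $t \in \sR$ the object $\pi t$ is good. Indeed, $f \colon \pi t \to \pi x$
has finitely many nonzero components $f_n \colon F^nt \to x$. Let $g$ be the
morphism from $x$ to the cone of $(f_n) \colon \bigoplus F^nt \to x$, the sum
being taken over these $n$. The components $gf_n$ of $\pi(g)f$ all vanish.

Good objects are closed under extensions. To see this, take a triangle
$c' \xrightarrow{\alpha} c \xrightarrow{\beta} c'' \to \Sigma c'$ with $c'$ and
$c''$ good, and let $f \colon c \to \pi x$. Choose $g \colon x \to x'$ with
cocone in $\sE$ and $\pi(g)f\alpha = 0$. Then $\pi(g)f = f''\beta$ for some
$f'' \colon c'' \to \pi x'$. Choose $h \colon x' \to x''$ with cocone in $\sE$
and $\pi(h)f'' = 0$. Then $\pi(hg)f = 0$, and $\cocone(hg) \in \sE$ by
\eqref{eq:oct}.

It follows that $\pi d$ is good. Taking for $f$ its identity, we obtain
$g \colon d \to d'$ with cocone in $\sE$ and $\pi(g) = 0$. As $\pi$ is faithful,
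$g = 0$, so $d$ is a summand of $\cocone(g)$.
\end{proof}

\begin{proposition} \label{prop:backward}
If $\sS \subseteq \Fw$ and $\pi\sS$ is a $w$-simple-minded system in $\Cw$, then
$\sS$ is a simple-minded collection in $\sD$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:domain}(2), $\sS$ is $\infty$-orthogonal. The injective
cogenerator $I = \SSS A$ satisfies $\thick I = \sD$, because $A$ has finite
global dimension. So it is enough to show that $I \in \thick\sS$.

Apply Lemma~\ref{lem:lift} to $d = I$ and
$\sR = \{\Sigma^{-i}s \mid s \in \sS,\ 0 \leq i < w\}$. We get $I \in [u]$ for a
word $u$ whose letters have the form $F^n\Sigma^{-i}s$, with $s \in \sS$ and
$0 \leq i < w$. Call $n$ the \emph{level} of such a letter. If
$t = F^n\Sigma^{-i}s$ and $t' = F^m\Sigma^{-i'}s'$ are letters with $m<n$, then
\[
\Hom_\sD(t',\Sigma t) \simeq \Hom_\sD(\Sigma^{i-i'-1}F^{m-n}s',s) = 0
\]
by Lemma~\ref{lem:domain}(3). By Lemma~\ref{lem:moves}(1), we may therefore
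assume that the levels in $u$ weakly increase from left to right.

Consider a letter $t = F^n\Sigma^{-i}s$, and recall that $s \in \sX \cap F\sY$.
If $n<0$, then $t \in \sY$ by \eqref{eq:F}, whence
\[
\Hom_\sD(t,I) \simeq \Hom_\sD(A,t)^\vee \simeq H^0(t)^\vee = 0.
\]
If $n>0$, then $\SSS^{-1}t \simeq \Sigma^{w-i}F^{n-1}s \in \Sigma\sX$ by
\eqref{eq:F}, whence
\[
\Hom_\sD(I,t) \simeq \Hom_\sD(A,\SSS^{-1}t) \simeq H^0(\SSS^{-1}t) = 0.
\]
By Lemma~\ref{lem:moves}(2), we can delete the letters of negative level from
the left of $u$ and those of positive level from the right, keeping
$I \in [u]$. The remaining letters are shifts of objects of $\sS$, so
$I \in \thick\sS$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
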